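\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amssymb}

\title{Rank two bundles on projective space with reductive symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Et}{\tilde{E}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\dv}{\mathrm{div}}

\begin{document}

\maketitle

\begin{abstract}
Let $E$ be a rank two vector bundle on complex projective space $\PP^n$, $n\geq 4$. We prove that $E$ is a sum of line bundles if it is invariant under a two-dimensional torus, acting with arbitrary weights. The corresponding statement is false on $\PP^3$, and it is false in characteristic two.

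We then prove the same result for any nontrivial action of $SL_2$. Consequently, Hartshorne's splitting conjecture holds for every bundle that is invariant under a connected reductive group of dimension at least two.
\end{abstract}

\section{Introduction}

\subsection{Torus symmetry}

A vector bundle on $\PP^n$ \emph{splits} if it is a direct sum of line bundles.\footnote{The ground field is $\C$ unless we say otherwise.} Hartshorne \cite[Conjecture 6.3]{Ha} conjectured that every rank two bundle on $\PP^n$ splits when $n\geq 7$. The known nonsplit examples with $n\geq 4$ all come from the Horrocks--Mumford bundle on $\PP^4$ \cite{HM}, which was found by imposing a large finite group of symmetries. This paper asks whether continuous symmetry can produce further examples. Given a subgroup $G\subset PGL_{n+1}$, we call a bundle $E$ \emph{$G$-invariant} if $g^*E\cong E$ for all $g\in G$.

Bertin and Elencwajg \cite{BE} showed that a rank two bundle invariant under a maximal torus splits when $n\geq 3$. Kaneyama \cite{Ka2} and Klyachko \cite{Kl} proved this for all ranks less than $n$. Ilten and S\"uss \cite{IS} obtained splitting theorems for smaller tori which rescale some of the coordinates and fix the others. Stapleton \cite{St} gave a direct proof in rank two for the action of $\C^*$ that fixes a hyperplane.

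In rank two, the toric theorem extends at once to every torus of dimension at least three. Such a torus has a dense orbit on some coordinate $\PP^3$, and splitting can be tested there by a theorem of Horrocks. For a two-dimensional torus this argument gives nothing, because $\PP^2$ and $\PP^3$ both carry nonsplit invariant bundles. Our first result settles this case.

\begin{thm}\label{torus}
Let $n\geq 4$ and let $T\subset PGL_{n+1}$ be any two-dimensional torus. Then every $T$-invariant rank two vector bundle on $\PP^n$ splits.
\end{thm}

Unlike the toric theorem, Theorem \ref{torus} depends on the characteristic: Tango's bundle in characteristic two is invariant under such a torus (see \S\ref{examples}).

The proof has three steps. Suppose that $E$ is a nonsplit invariant bundle on $\PP^4$. By comparing its equivariant Chern classes on coordinate planes and on fixed lines, we show that the five weights of the action form a convex pentagon. Each side of the pentagon is the fixed line of a one-parameter subgroup, and it determines a section of a twist of $E$. The determinants of these five sections satisfy the equations of a pentagonal frieze pattern. Finally, we count the critical points of a Laurent polynomial on a toric surface, and find that these equations force more of them than B\'ezout's theorem allows.

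\subsection{Reductive symmetry}

A connected reductive group of dimension at least two either contains a two-dimensional torus or is isomorphic to $SL_2$ or $PGL_2$. The group $SL_2$ is a well-known source of bundles of small rank. Faenzi \cite{Fa2} found an infinite sequence of $SL_2$-invariant rank two instantons on $\PP^3$, and Boralevi, Faenzi and Lella \cite{BFL} extended them to stable invariant bundles of rank $n-1$ on $\PP^n$. We show that in rank two there is nothing beyond $\PP^3$.

\begin{thm}\label{sltwo}
Let $SL_2$ act nontrivially on $\PP^n$, $n\geq 4$. Then every invariant rank two vector bundle splits.
\end{thm}

Here we realize the fibres of the dual bundle as pencils of polynomials with prescribed Wronskian. This reduces the problem to the space of binary forms, where the pencils solve an explicit differential equation. The two theorems combine as follows.

\begin{cor}\label{main}
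Let $n\geq 4$ and let $G\subset PGL_{n+1}$ be a connected reductive group with $\dim G\geq 2$.
\begin{itemize}
\item[(i)] Every $G$-invariant rank two vector bundle on $\PP^n$ splits.
\item[(ii)] Let $Z\subset\PP^n$ be a $G$-invariant local complete intersection of pure codimension two, possibly nonreduced, with $\omega_Z\cong\OO_Z(j)$ for some $j$. Then $Z$ is a complete intersection.
\end{itemize}
\end{cor}

The only nontrivial connected reductive group not covered is $\C^*$. We do not settle that case.

\section{Equivariant bundles}

\subsection{Graded modules}\label{graded}

Let $S=\C[x_0,\dots,x_n]$, let $V=\C^{n+1}$ and let $V^\times=V\setminus\{0\}$. Throughout, $E$ is a rank two bundle on $\PP^n$ and $\Et$ is its pullback to $V^\times$. The module
$$M=\Gamma(V^\times,\Et)=\bigoplus_j H^0(\PP^n,E(j))$$
is finitely generated and reflexive, and it is free if and only if $E$ splits. The line bundle $\wedge^2\Et$ has a nowhere vanishing section, unique up to a constant. We fix one, and so regard $\sigma\wedge\sigma'$ as an element of $S$ for $\sigma,\sigma'\in M$.

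For $I\subset\{0,\dots,n\}$, let $V_I\subset V$ and $\PP_I\subset\PP^n$ be the subspaces on which $x_j=0$ for all $j\notin I$. Let $M_I$ be the module associated to $E|_{\PP_I}$. We use the following theorem repeatedly.

\begin{thm}[Horrocks \cite{Ho}, see {\cite[I.2.3.2]{OSS}}]\label{horrocks}
If a vector bundle on $\PP^n$ splits on some linear subspace of dimension at least two, then it splits.
\end{thm}

Let $\mathcal A$ be the group of pairs $(g,\phi)$, where $g$ is a graded automorphism of $S$ and $\phi$ is a degree preserving linear automorphism of $M$ with $\phi(a\sigma)=g(a)\phi(\sigma)$. Since $M$ is finitely presented, $\mathcal A$ is a linear algebraic group acting rationally on $S$ and $M$. If $E$ is $G$-invariant, then the image of $\mathcal A$ in $GL_{n+1}$ contains the preimage of $G$. This has two consequences.

\begin{itemize}
\item Let $G$ be a two-dimensional torus. Its preimage in $GL_{n+1}$ is the image of a three-dimensional torus $\TT\subset\mathcal A$. Thus $S$ and $M$ are graded by the character lattice $\Lambda$ of $\TT$, compatibly with the usual grading. We choose the $x_i$ to be homogeneous, of degrees $u_i\in\Lambda$. The $u_i$ span $\Lambda_\Q$ and lie on an affine plane that misses the origin.
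\item Let $G$ be the image of $SL_2$. By Levi's theorem and simple connectivity, the action lifts to a homomorphism $SL_2\to\mathcal A$.
\end{itemize}

\subsection{Extremal sections}

The next lemma produces sections from the extreme weight of a $\C^*$-action, an idea that also appears in \cite{St}.

\begin{lem}\label{extremal}
Suppose that a one-parameter subgroup of $\mathcal A$ gives $x_i$ weight zero for $i\in I$, and positive weight for $i\notin I$. Let $W\subset V$ be the preimage of $V_I^\times$ under the coordinate projection $\pi:V\to V_I$. Decompose $\Et|_{V_I^\times}$ into weight subbundles, and let $F$ be the one whose sections have the lowest weight, say $\mu$. Then:
\begin{itemize}
\item[(i)] $\Et|_W$ has no nonzero sections of weight less than $\mu$;
\item[(ii)] for $O\subset V_I^\times$ open, each section of $F$ over $O$ extends uniquely to a section of $\Et$ of weight $\mu$ over $\pi^{-1}(O)$;
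\item[(iii)] the resulting map $\pi^*F\to\Et|_W$ is injective on every fibre.
\end{itemize}
\end{lem}

\begin{proof}
We may work over an affine open set $O$. The ring $R=\OO(O)[x_j:j\notin I]$ is nonnegatively graded with $R_0=\OO(O)$, and $N=\Gamma(\pi^{-1}(O),\Et)$ is a finitely generated graded projective $R$-module. The graded Nakayama lemma gives $N\cong R\otimes_{R_0}(N/R_+N)$, and all three claims follow.
\end{proof}

By uniqueness, the extension in (ii) respects any further grading that commutes with the given one.

\begin{lem}\label{cone}
Let $\PP_I\subset\PP^n$ be a proper subspace of positive dimension, with projection $\pi:\PP^n\dashrightarrow\PP_I$. Let $O\subset\PP_I$ be an open set whose complement has codimension at least two. If $E\cong\pi^*(E|_O)$ over $\pi^{-1}(O)$, then $E$ splits.
\end{lem}

\begin{proof}
Sections extend across subsets of codimension at least two, so $M\cong M_I\otimes\C[x_j:j\notin I]$. There is a point of $V^\times$ at which $x_i=0$ for all $i\in I$, and $M$ is locally free there. Hence the graded module $M_I$ is locally free at the origin, so it is free.
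\end{proof}

As a first application we recover a consequence of \cite{IS,St}.

\begin{cor}\label{fixedplane}
If a one-parameter subgroup of $\mathcal A$ acts nontrivially on $\PP^n$ and fixes a plane pointwise, then $E$ splits.
\end{cor}

\begin{proof}
Restrict to the $\PP^3$ spanned by the plane and a fixed point of a different weight. After adding a multiple of the usual degree to the weight, and possibly changing sign, Lemma \ref{extremal} applies with $\PP_I$ equal to the plane. If there are two weight subbundles, then $E$ splits on the plane. If there is only one, then Lemma \ref{cone} applies.
\end{proof}

\subsection{Coordinate planes}

Kaneyama's classification \cite{Ka1,Ka2} says that a nonsplit rank two bundle on $\PP^2$ which is invariant under the diagonal torus is a twist of the cokernel of
$$(x_0^{\alpha_0},x_1^{\alpha_1},x_2^{\alpha_2}):\OO\to\OO(\alpha_0)\oplus\OO(\alpha_1)\oplus\OO(\alpha_2),$$
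for some positive integers $\alpha_i$. We need the graded form of this statement.

\begin{lem}\label{plane}
Let $E$ be nonsplit, with a $\Lambda$-grading as in \S\ref{graded}. Let $I=\{i,j,k\}$, where $u_i,u_j,u_k$ are linearly independent. Then $M_I$ has homogeneous generators $g_i,g_j,g_k$, subject to a single homogeneous relation
\begin{equation}\label{relation}
x_i^{\alpha_i}g_i+x_j^{\alpha_j}g_j+x_k^{\alpha_k}g_k=0,
\end{equation}
where the exponents are positive and depend on $I$.
\end{lem}

\begin{proof}
The restriction $E|_{\PP_I}$ is nonsplit by Theorem \ref{horrocks}, and it is invariant under the diagonal torus. So $M_I$ has three minimal generators and one relation, whose coefficients generate the ideal $(x_i^{\alpha_i},x_j^{\alpha_j},x_k^{\alpha_k})$. This is a Fitting ideal, so it does not depend on the minimal presentation. In a $\Lambda$-homogeneous minimal presentation the coefficients are scalar multiples of monomials, and they must therefore be multiples of these three.
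\end{proof}

Observe that $g_j\wedge g_k$ is a nonzero constant times $x_i^{\alpha_i}$. In particular $g_j,g_k$ form a basis wherever $x_i\neq0$.

\section{Bundles invariant under a two-dimensional torus}

\subsection{Main results}\label{mainresults}

Let $E$ be a rank two bundle on $\PP^4$ with a $\Lambda$-grading as in \S\ref{graded}. In this section, degree and homogeneity refer to that grading, and indices are read modulo $5$.

\begin{prop}\label{convex}
If $E$ is nonsplit, then $u_0,\dots,u_4$ are the five vertices of a convex pentagon.
\end{prop}

We then number the vertices in cyclic order. Given positive integers $N_k$, put
$$X_k=x_k^{N_k},\qquad U_k=\deg X_k=N_ku_k,\qquad \eta_k=U_{k-1}+U_{k+1}-U_k.$$

\begin{prop}\label{frieze}
If $E$ is nonsplit, then after rescaling the coordinates there are positive integers $N_k$ and homogeneous polynomials $Y_k$ of degree $\eta_k$ such that
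\begin{equation}\label{pentagon}
Y_{k+2}Y_{k+3}=X_{k-1}X_{k+1}+X_kY_k\qquad\text{for all }k\in\Z/5.
\end{equation}
\end{prop}

When all $X_k$ are set equal to $1$, these are the equations of Gauss's pentagramma mirificum, or of a frieze pattern in the sense of Coxeter \cite{Co}.

\begin{prop}\label{nosolution}
If $u_0,\dots,u_4$ are the vertices of a convex pentagon in cyclic order, then for no choice of positive $N_k$ does (\ref{pentagon}) have a solution in homogeneous polynomials $Y_k$ of degree $\eta_k$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{torus}]
Choose five coordinates whose degrees span $\Lambda_\Q$. By the three propositions, $E$ splits on the corresponding $\PP^4$. Now apply Theorem \ref{horrocks}.
\end{proof}

\subsection{Fixed points}

The Gysin sequence computes the rational equivariant cohomology
$$H^*_\TT(V_I^\times)=\Sym(\Lambda_\Q)\Big/\Big(\prod_{i\in I}u_i\Big).$$
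If $|I|\geq 3$, then $H^4_\TT(V_I^\times)=\Sym^2\Lambda_\Q$, and the restriction maps between these groups are the identity. Hence the equivariant discriminant
$$Q=c_1^\TT(\Et)^2-4c_2^\TT(\Et)\in\Sym^2\Lambda_\Q$$
can be computed on any coordinate plane. Restricting further to a line gives a congruence, of the kind familiar from the work of Chang--Skjelbred \cite{CS} and Goresky--Kottwitz--MacPherson \cite{GKM}.

\begin{proof}[Proof of Proposition \ref{convex}]
Let $u_i,u_j,u_k$ be independent, and put $a_l=\alpha_lu_l$ for $l=i,j,k$ in the notation of Lemma \ref{plane}. The discriminant is unchanged when we twist by a character. So we may assume that the relation (\ref{relation}) has degree zero, and we obtain
$$Q=a_i^2+a_j^2+a_k^2-2a_ia_j-2a_ja_k-2a_ka_i.$$
This symmetric tensor is nondegenerate. Its inverse is a bilinear form on $\Lambda_\Q$ which does not depend on $i,j,k$. In the basis $a_i,a_j,a_k$, the form $\langle\ ,\ \rangle=-2Q^{-1}$ has matrix
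$$\begin{pmatrix}0&1&1\\1&0&1\\1&1&0\end{pmatrix}.$$
Any two distinct degrees $u_i,u_j$ belong to an independent triple. Therefore $\langle u_i,u_i\rangle=0$, and $\langle u_i,u_j\rangle>0$ whenever $u_j\neq u_i$. The functional $\langle u_i,\cdot\rangle$ shows that $u_i$ is a vertex of the convex hull.

It remains to exclude $u_i=u_j$ with $i\neq j$. In that case the identity component of $\ker(u_i)$ fixes $V_{\{i,j\}}$ pointwise. Choose $k,l$ with $u_i,u_k,u_l$ independent. By Lemma \ref{plane}, the fibre of $\Et$ at the $i$th basis vector has a basis $g_k,g_l$. Their degrees differ by $\alpha_ku_k-\alpha_lu_l$, which is not in $\Q u_i$. So $\Et$ is a sum of two equivariant line bundles over $V_{\{i,j\}}^\times$. This gives
$$Q\equiv\delta^2\pmod{u_i^2}$$
for some $\delta\in\Lambda_\Q$. Then $Q$ has rank at most two, which is a contradiction.
\end{proof}

\subsection{Sections attached to the sides}

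\begin{proof}[Proof of Proposition \ref{frieze}]
Fix $k$ and let $I=\{k+2,k+3\}$ be the side opposite to $u_k$. By convexity there is a one-parameter subgroup of $\TT$ which gives weight zero to $x_{k+2},x_{k+3}$, and positive weight to the other three coordinates. We apply Lemma \ref{extremal} to it.

Take any $l\notin I$ and consider the presentation (\ref{relation}) of $M_{I\cup\{l\}}$. The generators $g_{k+2}$ and $g_{k+3}$ have the same weight, and $g_l$ has strictly smaller weight. Moreover $g_l$ vanishes nowhere on $V_I^\times$. Thus $F$ is a line bundle, trivialized by $g_l$. Since the invertible functions on $V_I^\times=\C^2\setminus\{0\}$ are constant, this trivialization is independent of $l$ up to a constant.

Extend it to a homogeneous section $v_k$ of $\Et|_W$. The complement of $W$ has codimension two, so $v_k\in M$. By the uniqueness in Lemma \ref{extremal}(ii), applied on $V_{I\cup\{l\}}$, the restriction of $v_k$ to $M_{I\cup\{l\}}$ is a nonzero constant times $g_l$, for every $l\notin I$.

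The sections $v_{k+2}$ and $v_{k+3}$ belong to the two sides through $u_k$. On $\PP_{\{k-1,k,k+1\}}$ they restrict to nonzero multiples of $g_{k+1}$ and $g_{k-1}$. So the homogeneous polynomial $v_{k+2}\wedge v_{k+3}$ contains a monomial $x_k^{N_k}$ with $N_k>0$. As $u_k$ is a vertex, no other monomial has the same degree. After rescaling $x_k$ we get
$$v_{k+2}\wedge v_{k+3}=X_k.$$
Set $Y_k=v_{k+1}\wedge v_{k-1}$. The Pl\"ucker relation
$$(v_1\wedge v_3)(v_2\wedge v_4)=(v_1\wedge v_2)(v_3\wedge v_4)+(v_1\wedge v_4)(v_2\wedge v_3)$$
is equation (\ref{pentagon}) for $k=0$, and its cyclic shifts give the others. The three terms have equal degrees, so $\deg Y_k=\eta_k$.
\end{proof}

\subsection{The pentagon equations}

Assume that the polynomials $Y_k$ contradict Proposition \ref{nosolution}. Let $\TT_0\subset(\C^*)^5$ be the subtorus that acts on the coordinates through the characters $u_k$. Let $\Omega\subset\C^5$ be the set on which no two cyclically consecutive coordinates vanish.

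Choose a character $\chi$ in the interior of the cone over the small pentagon cut out by the five diagonals. It does not lie in the cone spanned by three consecutive vertices, and it lies in the interior of the cone spanned by $u_{k+1},u_{k+3},u_{k+4}$ for each $k$. So $\Omega$ is both the stable and the semistable locus of $\chi$, and the geometric quotient
$$\Sigma=\Omega/\TT_0$$
is a projective simplicial toric surface (see \cite[Chapter 14]{CLS}). Its open torus is $\Sigma^\circ=(\C^*)^5/\TT_0$.

A nonzero homogeneous polynomial $P$ defines an effective $\Q$-Cartier divisor $\dv(P)$ on $\Sigma$, whose class depends linearly on $\deg P$. On $\Sigma^\circ$ it is the divisor of the function obtained by dividing $P$ by a Laurent monomial of the same degree. Coprime polynomials give divisors without common components. We write $\lambda\cdot\lambda'$ for the intersection form induced on $\Lambda_\Q$, and we put
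$$D_k=\dv(X_k).$$
The curves $D_k$ and $D_{k+1}$ are disjoint. The curves $D_k$ and $D_{k+2}$ meet in one point, which we call a \emph{corner}.

\begin{lem}\label{boundary}
The $Y_k$ are nonzero, and their divisors $C_k=\dv(Y_k)$ satisfy $C_{k\pm2}\cap D_k=\emptyset$. The product $Y_2Y_3$ is squarefree, and $C_2\cap C_3$ is a finite subset of $\Sigma^\circ$.
\end{lem}

\begin{proof}
On the hyperplane $x_k=0$ we have $Y_{k+2}Y_{k+3}=X_{k-1}X_{k+1}$. So $Y_{k\pm2}$ restrict to nonzero multiples of monomials in $x_{k-1},x_{k+1}$. This proves the first sentence. It also shows that only $Y_{k+1}$ could vanish at the corner $x_k=x_{k+2}=0$. But there we have $X_{k+1}Y_{k+1}=Y_{k+3}Y_{k+4}\neq0$. Hence no $C_j$ passes through a corner.

Let $H_k\cong(\C^*)^4$ be the set on which $x_k$ is the only vanishing coordinate. Consider the equations
\begin{align*}
Y_{k-1}Y_k&=X_{k+1}X_{k+3}+X_{k+2}Y_{k+2},\\
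Y_kY_{k+1}&=X_{k+2}X_{k+4}+X_{k+3}Y_{k+3}.
\end{align*}
On $H_k$, each right hand side is a combination of two distinct monomials with nonzero coefficients. In characteristic zero such a binomial has smooth zero scheme in $H_k$. Since $Y_{k\pm2}$ are invertible on $H_k$, every product $Y_jY_{j+1}$ divides one of these two binomials in $\OO(H_k)$. So it also has smooth, possibly empty, zero scheme there.

It follows that the differential of $Y_2Y_3$ is nonzero at each of its zeros in $\Omega\setminus(\C^*)^5$. In particular $C_2$ and $C_3$ do not meet outside $\Sigma^\circ$. A repeated factor of $Y_2Y_3$ would define a complete curve inside the affine surface $\Sigma^\circ$, which is impossible. So $Y_2Y_3$ is squarefree, and $C_2\cap C_3$ is finite.
\end{proof}

\begin{lem}\label{numbers}
We have $\eta_0\cdot u_k\geq0$ for all $k$, and $\eta_2\cdot\eta_3>\eta_0\cdot\eta_0\geq 0$.
\end{lem}

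\begin{proof}
We know that $U_k\cdot U_{k+1}=0$ and $U_k\cdot U_{k+2}>0$. Lemma \ref{boundary} gives $\eta_{k+2}\cdot U_k=0$, which says that $U_{k-2}\cdot U_k=U_k\cdot U_{k+2}$. So $\kappa=U_k\cdot U_{k+2}$ is independent of $k$. Define $t_k$ by $U_k\cdot U_k=-\kappa t_k$.

The diagonals $u_1u_3$ and $u_2u_4$ cross, so there is a relation
$$aU_1+cU_3=bU_2+dU_4,\qquad a,b,c,d>0.$$
Pairing with $U_0$ gives $b=c$, and we normalize $b=c=1$. Pairing with $U_2$, $U_3$ and $U_1$ then gives $d=t_2$, $a=t_3$ and $t_2=1-t_1t_3$. The same argument applies to each cyclic shift, so
\begin{equation}\label{tk}
t_k+t_{k-1}t_{k+1}=1,\qquad 0<t_k<1.
\end{equation}

From the definition of $\eta_k$ we get
$$\eta_k\cdot U_k=\kappa t_k,\qquad \eta_{k\pm1}\cdot U_k=\kappa(1-t_k),\qquad \eta_{k\pm2}\cdot U_k=0.$$
These numbers are nonnegative. Since $\eta_0$ is the degree of a nonzero polynomial, it is a nonnegative combination of the $u_k$, and so $\eta_0\cdot\eta_0\geq0$. Furthermore
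$$\eta_0\cdot\eta_0=\kappa(2-t_0-t_1-t_4),\qquad \eta_2\cdot\eta_3=\kappa(t_2+t_3-1).$$
By (\ref{tk}) we have $t_0=(1-t_1)/t_2$, $t_4=(1-t_3)/t_2$ and $t_2=1-t_1t_3$. Substituting,
$$\eta_2\cdot\eta_3-\eta_0\cdot\eta_0=\kappa\Big(\sum_kt_k-3\Big)=\kappa\,\frac{(1-t_1)(1-t_2)(1-t_3)}{t_2}>0.\qedhere$$
\end{proof}

We obtain the opposite inequality by differentiating one of the equations, in the spirit of the Mason--Stothers theorem \cite{Ma,Sto}.

\begin{proof}[Proof of Proposition \ref{nosolution}]
The functions $y_k=X_kY_k/(X_{k-1}X_{k+1})$ have degree zero, so they are regular functions on $\Sigma^\circ$. Equation (\ref{pentagon}) for $k=0$ becomes
$$y_2y_3=1+y_0.$$
Let $\theta_1,\theta_2$ be a basis of the invariant vector fields on the torus $\Sigma^\circ$. Then $\theta_iy_0$ lies in the ideal $(y_2,y_3)$. So every point $p\in C_2\cap C_3$ is a critical point of $y_0$, and such points exist by Lemma \ref{numbers}.

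Each such $p$ is an isolated critical point. Indeed, $y_0$ would be constant, and equal to $-1$, along an irreducible curve of critical points through $p$. Then $y_2y_3$ would vanish doubly along that curve, contrary to Lemma \ref{boundary}. We conclude that
\begin{equation}\label{lower}
\eta_2\cdot\eta_3=\sum_{p\in C_2\cap C_3}\dim\frac{\OO_p}{(y_2,y_3)}\ \leq\sum_{p\in C_2\cap C_3}\dim\frac{\OO_p}{(\theta_1y_0,\theta_2y_0)}<\infty.
\end{equation}

An invariant vector field multiplies each Laurent monomial by a scalar. Hence $\theta_iy_0=X_0P_i/(X_1X_4)$, where $P_i$ is a polynomial of degree $\eta_0$. The $P_i$ are linearly independent, because they have an isolated common zero in $\Sigma^\circ$. Write $P_i=RZ_i$, where $R$ is their greatest common divisor. The curve $\dv(R)$ avoids the isolated critical points. By choosing $\theta_1$ generically, we may assume that $Z_1$ is coprime to $R$ as well as to $Z_2$.

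Let $\gamma=\deg R$ and $\zeta=\deg Z_i=\eta_0-\gamma$. The last sum in (\ref{lower}) is a sum of local intersection numbers of $\dv(Z_1)$ and $\dv(Z_2)$, so it is at most
$$\zeta\cdot\zeta=\eta_0\cdot\eta_0-\eta_0\cdot\gamma-\zeta\cdot\gamma.$$
Here $\eta_0\cdot\gamma\geq0$ by Lemma \ref{numbers}, and $\zeta\cdot\gamma\geq0$ because $Z_1$ and $R$ are coprime. Thus $\eta_2\cdot\eta_3\leq\eta_0\cdot\eta_0$, which contradicts Lemma \ref{numbers}.
\end{proof}

\section{Bundles invariant under $SL_2$}

Throughout this section $n\geq4$, the group $SL_2$ acts nontrivially on $S$ and compatibly on $M$, and we assume for a contradiction that $E$ is nonsplit. The standard basis $e,f,h$ of $\mathfrak{sl}_2$ acts by derivations. It annihilates the chosen generator of $\wedge^2\Et$. Degree now means the usual degree.

Let $k\geq1$ be the highest weight of $h$ on the space $S_1$ of linear forms. Let $A\subset S_1$ be its weight space and let $r=\dim A$. Write $S_1=S_1'\oplus S_1''$, where $S_1'\cong A\otimes\Sym^k\C^2$ is the submodule generated by $A$ and $S_1''$ is the sum of the other isotypical components. Let $\PP'\subset\PP^n$ be the invariant subspace on which $S_1''$ vanishes.

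We have $\dim\PP'\geq2$. Otherwise $r=k=1$ and $S_1''$ is a trivial module of dimension at least three. The diagonal torus would then fix a plane, contrary to Corollary \ref{fixedplane}.

\subsection{The highest weight section}

Define the \emph{level} of a homogeneous element to be $k$ times its degree minus its $h$-weight. The forms in $A$ have level zero, and all other weight vectors in $S_1$ have positive level. The operator $e$ lowers level by $2$, and $f$ raises it by $2$. We apply Lemma \ref{extremal} to this grading. Thus $\PP_I$ is a subspace $L$ of dimension $r-1$, and $W$ is the set on which some form in $A$ is nonzero.

\begin{lem}\label{noline}
Let $\PP''\subset\PP'$ be an invariant linear subspace of dimension at least two, with affine cone $V''$. Then $\Et$ has no nowhere vanishing homogeneous section $\sigma$ over $W\cap V''$ with $\sigma\wedge e\sigma=\sigma\wedge f\sigma=0$.
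\end{lem}

\begin{proof}
Suppose that $\sigma$ exists. In the module associated to $E|_{\PP''}$, the elements proportional to $\sigma$ form a graded, $\mathfrak{sl}_2$-stable, reflexive submodule of rank one. It is free, and its homogeneous generator $\sigma_0$ spans a one-dimensional representation. So $\sigma_0$ is invariant.

On $W\cap V''$ the section $\sigma$ is a multiple of $\sigma_0$ by a regular function, so $\sigma_0$ has no zeros there. The zero locus of $\sigma_0$ in $\PP''$ is therefore an invariant set on which $A$ vanishes. Then all of $S_1'$ vanishes on it, so it is empty. Hence $E|_{\PP''}$ is an extension of line bundles and splits. This contradicts Theorem \ref{horrocks}.
\end{proof}

\begin{lem}\label{highest}
We have $r\leq2$. There is a homogeneous element $s\in M$, nowhere zero on $W$, such that $es=0$ and $b=s\wedge fs$ is a nonconstant form in $\Sym(A)$.
\end{lem}

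\begin{proof}
Let $\mu\leq\mu+d$ be the two levels of $\Et$ along the cone over $L$.

Suppose that $d=0$. If $r\geq2$, then $E$ splits by Lemmas \ref{extremal} and \ref{cone}. So let $A=\C x$, and restrict to $\PP'$. Where $x\neq0$, there is a basis $\sigma_1,\sigma_2$ of degree zero and lowest level. These sections have the same $h$-weight $w$, and $e\sigma_i=0$ by Lemma \ref{extremal}(i). The functions of degree zero and level $2$ on this chart are the multiples of $f(x)/x$. So
$$f\sigma_i=\frac{f(x)}{x}\sum_jc_{ij}\sigma_j$$
with $c_{ij}$ constant. Applying $e$ gives $w\sigma_i=k\sum_jc_{ij}\sigma_j$. Hence $f\sigma_1$ is proportional to $\sigma_1$, contrary to Lemma \ref{noline}.

Thus $d>0$. Then $E|_L$ splits, so $r\leq2$. A homogeneous generator of the line bundle $F$ extends to a nowhere vanishing section $s$ over $W$, of level $\mu$, and $es=0$. If $r=2$, then $s\in M$ because the complement of $W$ has codimension two. If $r=1$, we achieve this by multiplying by a power of the form spanning $A$.

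The generator of $\wedge^2\Et$ has level $2\mu+d$, so the polynomial $b=s\wedge fs$ has level $2-d$. Its restriction to $\PP'$ is nonzero by Lemma \ref{noline}. The levels of polynomials on $\PP'$ are even and nonnegative, so $d=2$. Hence $b$ has level zero, which means that $b\in\Sym(A)$. If $b$ were constant, then $s$ and $fs$ would be a basis of $M$.
\end{proof}

\subsection{Reduction to binary forms}

The operator $f$ is locally nilpotent, so
$$s(z)=\exp(zf)s,\qquad b(z)=\exp(zf)b$$
are polynomials in $z$, and $s(z)\wedge s'(z)=b(z)$. Let $m$ be the degree of $s(z)$ in $z$. For each $\xi\in V^\times$ define
$$\iota_\xi:\Et_\xi^*\to\C[z]_{\leq m},\qquad \lambda\mapsto\lambda\big(s(z)(\xi)\big).$$
The Wronskian of the images of a basis is a nonzero multiple of $b(z)(\xi)$. So $\iota_\xi$ is injective whenever this polynomial is nonzero.

We use the well-known fact that the Wronski map
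$$\mathrm{Wr}:Gr(2,\C[z]_{\leq m})\to\PP(\C[z]_{\leq 2m-2})$$
is finite (compare \cite{EH}). Indeed, it is defined everywhere in characteristic zero, and it pulls $\OO(1)$ back to the ample Pl\"ucker bundle.

\begin{lem}\label{irreducible}
The module $S_1$ is irreducible, so $k=n$.
\end{lem}

\begin{proof}
The coefficients of $b(z)$ lie in $\Sym(S_1')$. Let $O\subset\PP'$ be the open set on which they do not all vanish. Since $r\leq2$, the form $b$ is a product of linear forms $a\in A$. Each $\exp(zf)a$ has $k+1$ independent coefficients, so the complement of $O$ has codimension at least two.

Let $\pi:\PP^n\dashrightarrow\PP'$ be the equivariant projection. Over $\pi^{-1}(O)$, the maps $\iota_\xi$ identify a twist of $E^*$ with the pullback of the tautological bundle under a morphism
$$\psi:\pi^{-1}(O)\to Gr(2,\C[z]_{\leq m}).$$
The composite $\mathrm{Wr}\circ\psi=[b(z)]$ is constant on the fibres of $\pi$. These fibres are connected and $\mathrm{Wr}$ is finite, so $\psi$ is constant on them too. Thus $E\cong\pi^*(E|_O)$ over $\pi^{-1}(O)$, and Lemma \ref{cone} forces $\PP'=\PP^n$.

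Suppose that $r=2$. Then $2(k+1)=n+1\geq5$, so $k\geq2$. The submodule generated by a linear factor of $b$ cuts out an invariant subspace of dimension $k$ on which $b$ vanishes. This contradicts Lemma \ref{noline}, so $r=1$.
\end{proof}

\subsection{The case of binary forms}

\begin{proof}[Proof of Theorem \ref{sltwo}]
By Lemmas \ref{highest} and \ref{irreducible}, we may assume that $A=\C x$ and $b=x^N$ with $N\geq1$. The coefficients of $p(z)=\exp(zf)x$ are coordinates on $V$. We use them to identify $V$ with the space of polynomials $p$ of degree at most $n$. Then $b(z)=p(z)^N$, so $\iota_p$ is injective for every $p\neq0$.

We first find a differential equation for the image of $\iota_p$. Adjoin $x^{\pm1/2}$ and put $y=x^{-N/2}s$. Then $ey=0$ and $y\wedge fy=1$. It follows that $y$ has $h$-weight $1$ and that $y\wedge f^2y=0$. So $f^2y=qy$, where $q\in S[1/x]$ has degree zero and $h$-weight $-4$. Such an element is a linear combination of $(f(x)/x)^2$ and $f^2(x)/x$. Since $y$ is a highest weight vector of weight $1$, we have $ef^2y=0$, and so $eq=0$. Using $ef(x)=nx$ and $ef^2(x)=2(n-1)f(x)$, we get
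$$q=c\Big((n-1)\frac{f(x)^2}{x^2}-n\frac{f^2(x)}{x}\Big)$$
for some constant $c$. Now clear denominators in $f^2y=qy$ and apply $\exp(zf)$, which turns $f$ into $d/dz$. We find that for every $p\neq0$, the solution space of
\begin{equation}\label{ode}
y''=c\Big((n-1)\frac{p'^2}{p^2}-n\frac{p''}{p}\Big)y
\end{equation}
is $p^{-N/2}\cdot\mathrm{im}(\iota_p)$.

Next we bound $c$. For $p=z$, equation (\ref{ode}) is the Euler equation $z^2y''=c(n-1)y$. Its solutions are polynomials times $z^{-N/2}$, so its exponents differ by a positive integer $\delta$, and $\delta^2=1+4c(n-1)$. If $\delta=1$, then $c=0$ and $\mathrm{im}(\iota_p)=p^{N/2}\cdot\mathrm{span}(1,z)$ for all $p$. Then $N$ is even and a twist of $E^*$ is isomorphic to $\OO(-N/2)^{\oplus2}$, contrary to assumption. So $\delta\geq2$, and $c$ is a real number with
\begin{equation}\label{cbound}
c\geq\frac{3}{4(n-1)}.
\end{equation}

Since $n\geq4$, we may take $p=z^2+\alpha z^4+\beta$. Put $\theta=z\,d/dz$, $\rho=\theta p/p$ and $y=z^{1/2}w$. Then (\ref{ode}) becomes
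$$\theta^2w=\Big(\frac14+c\rho(n-\rho)-cn\,\theta\rho\Big)w.$$
Modulo $\alpha^2$ and $\beta^2$ we have $\rho=2+2\alpha z^2-2\beta z^{-2}$, and the equation reads
\begin{equation}\label{hill}
(\theta^2-\nu^2)w=\big(c_+\alpha z^2+c_-\beta z^{-2}+8c\,\alpha\beta\big)w,
\end{equation}
where
$$\nu^2=\frac14+2c(n-2),\qquad c_+=-2c(n+4),\qquad c_-=-2c(3n-4).$$
By (\ref{cbound}) we have $\nu^2\geq5/4$, so we may take $\nu>1$.

At $\alpha=\beta=0$, the solution $w=z^\nu$ corresponds to a vector in the fibre of $\Et^*$. Extend this vector to a local section and expand in $\alpha,\beta$. We get a solution of (\ref{hill}) modulo $\alpha^2,\beta^2$ of the form
$$w=z^\nu+\alpha w_1+\beta w_2+\alpha\beta w_3,\qquad w_i\in z^\nu\C[z,z^{-1}].$$
The terms linear in $\alpha$ show that the coefficient of $z^{\nu+2}$ in $w_1$ is $c_+/(4+4\nu)$. Likewise, the coefficient of $z^{\nu-2}$ in $w_2$ is $c_-/(4-4\nu)$. The left hand side of (\ref{hill}) has no term $\alpha\beta z^\nu$, so
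$$0=8c+\frac{c_+c_-}{4+4\nu}+\frac{c_+c_-}{4-4\nu}=8c-\frac{2c^2(n+4)(3n-4)}{\nu^2-1}.$$
As $c\neq0$, this says that $8c(n-2)-3=c(n+4)(3n-4)$, which simplifies to $cn^2=-1$. This contradicts (\ref{cbound}).
\end{proof}

\section{Consequences and examples}

\subsection{Reductive groups}

\begin{proof}[Proof of Corollary \ref{main}]
Part (i) follows from Theorem \ref{torus} if $G$ has rank at least two, and from Theorem \ref{sltwo} if it has rank one.

For (ii) we use the Serre correspondence \cite[I.5.1]{OSS}. Extensions
$$0\to\OO\to E\to\mathcal I_Z(j+n+1)\to0$$
are classified by $H^0(Z,\omega_Z(-j))$, and $E$ is locally free exactly when the class generates the line bundle $\omega_Z(-j)\cong\OO_Z$. In that case $Z$ is the zero scheme of the section $\OO\to E$.

Since $n\geq4$, any two components of $Z$ meet, so $H^0(Z,\OO_Z)$ is a local ring. The classes that fail to generate therefore form a hyperplane. This hyperplane is stable under the preimage of $G$ in $GL_{n+1}$, which is reductive, so it has a stable complementary line. A nonzero class on that line defines a $G$-invariant bundle $E$. By (i) it splits, so $Z$ is cut out by two forms.
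\end{proof}

\subsection{Examples}\label{examples}

\begin{example}
The bound $n\geq4$ is sharp in both theorems. The null correlation bundle on $\PP^3$ is nonsplit and invariant under $Sp_4$, which contains both a two-dimensional torus and a copy of $SL_2$.
\end{example}

\begin{example}
Theorem \ref{torus} fails in characteristic two. Faenzi \cite{Fa1} showed that Tango's nonsplit rank two bundle on $\PP^5$ is, up to a twist, the pullback of the $G_2$-homogeneous Cayley bundle on the five-dimensional quadric, under the map
$$(x_0:\dots:x_5)\mapsto(x_0x_1+x_2x_3+x_4x_5:x_0^2:\dots:x_5^2).$$
This map is equivariant for the isogeny $Sp_6\to SO_7$. Lifting a maximal torus of $G_2\subset SO_7$, we see that Tango's bundle is invariant under a two-dimensional torus.
\end{example}

\end{document}
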